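\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\brank}{\underline{\operatorname{rank}}\,}

\title{Deterministic Verification Bounds Border Rank\\ up to a Few Slices in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen recently proved that a real decision tree of cost $s$ that verifies a bilinear map $T$ forces $T$ to have border rank $O(s)$, and left positive characteristic open. We prove that over an algebraically closed field of any characteristic $p$, the border rank is at most $2s$ once at most $s/\log_2p$ dimensions are removed from each factor of $T$. Deciding $AB=C$ for $n\times n$ matrices therefore takes at least $\frac1{16}\min\{n^{\omega_p},\,n^2\log_2p\}$ steps, where $\omega_p$ is the exponent of matrix multiplication in characteristic $p$. For every fixed $p$, trees whose tests have degree less than $p$ in $C$ have optimal exponent exactly $\omega_p$. We also treat trees that are correct only on inputs from a finite field $\F_q$ with $q\ge\sqrt n$. They need $\Omega(n^{\omega_p})$ steps if $p$ is fixed and the tests have degree less than $p$, and $n^{\omega_p-o(1)}$ steps if $q$ is prime and the tests have degree $n^{o(1)}$. The exponent of unrestricted trees in fixed characteristic remains open.
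\end{abstract}

\section{Introduction}

Freivalds' test checks a proposed product $C=AB$ in $O(n^2)$ operations over any field, using random bits \cite{Freivalds}. Chen \cite{Chen} showed that over the reals a deterministic check has the same exponent as multiplication. That proof perturbs the equations tested by the verifier and differentiates their solution twice. The solution is close to $AB$, and at suitable points its mixed derivative is close to the matrix multiplication tensor. The circuit of the verifier bounds the rank of this derivative.

In positive characteristic, closeness of values no longer gives closeness of derivatives. For example, suppose a tree verifies $c=ab$ by testing $(c-ab)^j=0$. Take a constant $\beta$ and a small parameter $\tau$, and replace the test by
\[
(c-ab)^j+\tau(c-\beta)=0 .
\]
If $j=2$ and the characteristic is odd, a solution is $c=ab+\sqrt{\tau(\beta-ab)}+\cdots$, and $\partial_a\partial_bc$ tends to $1$ as $\tau\to0$. If $j$ is the characteristic $p$, the solution still tends to $ab$. But differentiating the equation now gives $\tau\,\partial_ac=0$. The mixed derivative is zero everywhere, and the product has been lost.

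This failure has a price. In the second case the solution generates a field extension of degree $p$. In general, we will write the perturbed solution as a polynomial in a few auxiliary elements, with coefficients that can be differentiated safely. Each auxiliary element accounts for a factor of at least $p$ in the degree of the extension. A path with $s$ multiplications produces degree at most $2^s$, so there are at most $s/\log_2p$ such elements. We hold them fixed while differentiating. Each then costs one direction in either input and one direction in the output. Matrix multiplication remains hard after a small constant fraction of its directions is removed.

A finite field raises a second difficulty. Over $\F_3$ the single test $e_1^2+e_2^2=0$ certifies that two residuals vanish, although over the algebraic closure it defines two lines. So a correct tree need not have equations that determine the product geometrically. For tests of low degree, Chevalley's counting argument limits this effect. We use it to show that the ratios of the test values have many limits as a wrong output approaches the correct one. These ratios supply the missing equations.

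\section{Model and notation}

\paragraph{Decision trees.} A finite decision tree over a field $k$ starts from the inputs and arbitrary constants of $k$. A step is an arithmetic operation or an equality test. No input may lead to a division by zero. The cost is the largest number of steps executed on any input. A step is \emph{nonscalar} if it multiplies two nonconstant values or divides by a nonconstant value.

On a path taken by some input, each test asks whether a rational function of the inputs vanishes. The tree has \emph{degree at most $D$} if all these functions are polynomials of total degree at most $D$. For inputs $(x,y)$, it has \emph{$y$-degree at most $D$} if they are polynomials of degree at most $D$ in $y$, with arbitrary rational functions of $x$ as coefficients. Neither condition restricts the intermediate values. We always take $D\ge1$.

\paragraph{Rank and border rank.} Let $T:U\times V\to k^m$ be bilinear, where $U,V$ are coordinate spaces over $k$. A tree \emph{verifies} $T$ if it decides $y=T(u,v)$ for all inputs with entries in $k$. Put $W=(k^m)^*$ and identify $T$ with the trilinear form $w(T(u,v))$. Its restriction to subspaces is written $T|_{U',V',W'}$. The rank of a trilinear form is the least number of products of three linear forms that sum to it. We write $\brank T\le r$ if $T$ lies in the Zariski closure, over $\bar k$, of the forms of rank at most $r$. This closure is defined by polynomials over the prime field, and the same polynomials work for every field of that characteristic.

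Write $M_n$ for $n\times n$ matrix multiplication. Its exponent depends only on the characteristic $p$ and is denoted by $\omega_p$. We have $\omega_p<2.38$ \cite{CW}, and Bini's bound gives $\brank M_n\ge n^{\omega_p}$. See \cite[Chapters~15 and~20]{BCS} for these facts and for the equivalence of the definitions of border rank.

\paragraph{Degree bounds.} We use two forms of B\'ezout's inequality \cite[Section~12.3]{Fulton}, \cite{Heintz}. For $c$ polynomials in $c$ unknowns, the dimensions over the base field of the local algebras at the isolated zeros sum to at most the product of the degrees. For an affine variety, let the degree be the sum of the degrees of its irreducible components. Then the degree of an intersection is at most the product of the degrees.

\section{Main results}

\begin{theorem}[Main theorem]\label{thm:main}
Let $k$ be algebraically closed of characteristic $p>0$. Suppose a tree verifies $T:U\times V\to k^m$ with at most $s$ nonscalar steps on every input. Then there are subspaces $U'\subseteq U$, $V'\subseteq V$, $W'\subseteq W$, each of codimension at most $s/\log_2p$, with
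\[
\brank T|_{U',V',W'}\le2s .
\]
If the tree has $y$-degree at most $D$, the codimensions are also at most $m\log_pD$.
\end{theorem}

Composing $T$ with projections onto these subspaces gives $T=T_1+T_2$, where $\brank T_1\le2s$ and $T_2$ is a sum of at most $3s/\log_2p$ slices. A slice is a linear form on one factor times a bilinear form on the other two. In particular, $\brank T\le2s$ whenever $p>2^s$. The proof gives the same conclusion over algebraically closed fields of characteristic zero. For matrix multiplication a much smaller characteristic is enough.

\begin{corollary}\label{cor:mm}
Suppose a tree of cost $s$ decides $AB=C$ for $n\times n$ matrices over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item[(i)] We have $s\ge\frac1{16}\min\{\brank M_n,\ n^2\log_2p\}$. In particular, $s\ge n^{\omega_p}/16$ if $\log_2p\ge n^{0.38}$.
\item[(ii)] If the tree has $C$-degree at most $p^{1-\delta}$, where $0<\delta\le1$, then $s=\Omega((\delta n)^{\omega_p})$ with an absolute constant. Thus for every fixed $p$, the optimal exponent of trees of $C$-degree less than $p$ is $\omega_p$.
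\end{enumerate}
\end{corollary}

Part (ii) also gives $\Omega(n^{\omega_p})$ for tests of polynomial degree as soon as $p$ is a sufficiently large polynomial in $n$. The next theorem assumes correctness on only finitely many inputs.

\begin{theorem}\label{thm:finite}
Suppose a tree of cost $s$ and degree at most $D$ verifies $T:U\times V\to\F_q^m$ over $\F_q$, a field of characteristic $p$. Let $L$ be a positive integer with $LD(D+1)<m$, and put
\[
h=L\log_pD+2L\log_q(2D+1)+\frac{4sD}{q-1}+6 .
\]
Over $\bar\F_q$ there are subspaces $U',V'$ of codimension at most $h$ and a subspace $W'$ of dimension at least $L-h$ with $\brank T|_{U',V',W'}\le2s$.
\end{theorem}

\begin{corollary}\label{cor:finite}
Let $0<\delta\le1$, $D\le p^{1-\delta}$, and $q\ge(2D+1)^{12/\delta}$. Every tree of degree at most $D$ that decides $AB=C$ for $n\times n$ matrices over $\F_q$ has cost
\[
\Omega\Bigl(\min\bigl\{(\delta n)^{\omega_p}D^{-2\omega_p/3},\ \delta^3n^2q/D^3\bigr\}\Bigr),
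\]
with an absolute constant. In particular, let $q\ge\sqrt n$. If $p$ is fixed and $D<p$, the cost is $\Omega(n^{\omega_p})$. If $q=p$ and $D=n^{o(1)}$, it is at least $n^{\omega_p-o(1)}$.
\end{corollary}

\section{Proof of the main theorem}

Let $x=(u,v)$ consist of $N$ variables, and put $g(x)=T(u,v)$. We first extract $m$ equations whose solution $y=g(x)$ is isolated, and bound its multiplicity. We then perturb it to a nonsingular solution over a finite extension of a Laurent series field. The central step is to differentiate that solution, with a loss controlled by the degree of the extension.

\subsection{Equalities on the generic path}

Run the tree on $(x,g(x))$ with $x$ indeterminate. All points of a dense open subset of the graph execute the same steps. Hence the divisions are defined and the path accepts. As rational functions of $(x,y)$, the values on this path lie in the local ring
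\[
\mathcal A=k(x)[y]_{(y-g(x))}
\]
of the graph, which is regular of dimension $m$.

Let $z_1,\dots,z_r$ be the tested functions that vanish on the graph. The divisors and the other tested functions are nonzero on an open set meeting the graph. A point of this set with $z_1=\dots=z_r=0$ is accepted, so it lies on the graph. By the Nullstellensatz, the $z_j$ generate an ideal of $\mathcal A$ that is primary to the maximal ideal.

Choose $k$-linear combinations $f_1,\dots,f_m$ of the $z_j$ successively, with $f_i$ outside all minimal primes of $(f_1,\dots,f_{i-1})$. This is possible because those primes have height less than $m$, and a vector space over $k$ is not a finite union of proper subspaces. Then
\[
\mu=\dim_{k(x)}\mathcal A/(f_1,\dots,f_m)
\]
is finite. To bound it, introduce one unknown for each nonscalar step. A product $P=AB$ gives a quadratic equation, and a quotient $P=A/B$ gives the quadratic equation $PB=A$. In $y$ and the new unknowns, the $f_i$ are affine linear. The divisors are units, so the enlarged square system has the same local algebra. B\'ezout's inequality gives
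\begin{equation}\label{eq:mu}
\mu\le2^s,\qquad\text{and also}\quad\mu\le D^m\ \text{ if the $y$-degree is at most $D$.}
\end{equation}

\subsection{Perturbing the equations}

Take new indeterminates $b=(b_1,\dots,b_m)$ and $\tau$. Let $K$ be a separable closure of $k(b,x)$, and consider the system
\begin{equation}\label{eq:pert}
f(x,y)+\tau(y-b)=0 .
\end{equation}
Write $y=g(x)+e$, and let $\mathcal B$ be the quotient of $K[[\tau,e]]$ by these $m$ equations. Since $\dim_K\mathcal B/\tau\mathcal B=\mu$, completeness shows that $\mathcal B$ is generated by $\mu$ elements as a $K[[\tau]]$-module. By Krull's theorem its dimension is at least one. It therefore has a one-dimensional local domain as a quotient, and this domain is a finite extension of $K[[\tau]]$.

Let $F$ be the fraction field of this domain, and let $y^*\in F^m$ be the image of $y$. Then $[F:K((\tau))]\le\mu$, and $y^*$ solves \eqref{eq:pert}. All coordinates of $y^*-g(x)$ have positive valuation. The divisors on the path are units in $K[[\tau,e]]$, so they are nonzero at $(x,y^*)$.

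This solution is nonsingular. Indeed, $b=y^*+f(x,y^*)/\tau$. The field $k(x)(\tau,y^*)$ thus contains the $m+1$ elements $\tau,b_1,\dots,b_m$, which are algebraically independent over $k(x)$. So $\tau,y^*_1,\dots,y^*_m$ are also algebraically independent over $k(x)$. The determinant $\det(\partial_yf+\tau I)$ is monic in $\tau$, and hence does not vanish at $y^*$.

\subsection{Few generators for the extension}

\begin{lemma}\label{lem:gen}
Let $K$ be separably closed of characteristic $p>0$. Let $F$ be a finite extension of $K((\tau))$, with valuation ring $\cO$ and maximal ideal $\fm$. There are a root $\sigma\in F$ of $\tau$ and elements $\theta_1,\dots,\theta_a\in\cO$ such that
\[
\cO=K[[\sigma]][\theta_1,\dots,\theta_a],\qquad p^a\le[F:K((\tau))],
\]
and $\fm$ is generated by $\sigma$ or by $\theta_1$. In characteristic zero the assertions about $\cO$ and $\fm$ hold with $a=0$.
\end{lemma}

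\begin{proof}
The ring $\cO$ is a complete discrete valuation ring, finite over $K[[\tau]]$. The degree of $F$ is the product of the ramification index and the residue degree \cite[Chapter~II, \S2]{Serre}. The residue field is purely inseparable over $K$, say of degree $p^i$, and is separably closed. Write the ramification index as $e_0p^j$ with $p\nmid e_0$. In characteristic zero take $i=j=0$ and read powers of $p$ as $1$.

For a uniformizer $\pi$, the quotient $\tau/\pi^{e_0p^j}$ is a unit. It has an $e_0$th root by Hensel's lemma. So $F$ contains an element $\sigma$ with $\sigma^{e_0}=\tau$, and has ramification index $p^j$ over $K((\sigma))$.

The residue field is generated over $K$ by at most $i$ elements, since each new generator multiplies the degree by at least $p$. Lift these to $\cO$. If $j>0$, put $\pi$ at the head of the list. If $j=0$, then $\sigma$ is already a uniformizer. The resulting list has at most $i+j$ elements and generates the $K$-algebra $\cO/\sigma\cO$. By Nakayama's lemma it generates $\cO$ over $K[[\sigma]]$.
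\end{proof}

\subsection{A rank bound with the generators held fixed}

We state the main step for possibly fewer equations than unknowns, as Section~\ref{sec:finite} will need this form. Let $k_0$ be a field and let $K$ be a separable closure of $k_0(x_1,\dots,x_N)$. The partial derivatives $\partial_i$ extend uniquely to commuting derivations of $K$. For $\gamma\in K^c$, write $D^2\gamma$ for the trilinear form
\[
(\alpha,\beta,w)\longmapsto\sum_{i,j}\alpha_i\beta_j\,w(\partial_i\partial_j\gamma).
\]

\begin{proposition}\label{prop:key}
Let $F,\cO,\fm,a$ be as in Lemma~\ref{lem:gen}. Let $\gamma\in K^c$ and $y^*\in\cO^c$ satisfy $y^*\equiv\gamma\pmod\fm$. Consider a straight-line program in $(x,y)$ with constants in $k_0[\tau]$, at most $s$ nonscalar steps, and $\ell$ outputs. Suppose that at $(x,y^*)$ it is defined, its outputs vanish, and their differentials in $(x,y)$ are linearly independent.

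Then over $\bar K$ there are a subspace $S$ of codimension at most $a$ in $\bar K^N$, and a subspace $W'$ of dimension at least $\ell-a$ in $(\bar K^c)^*$, with $\brank D^2\gamma|_{S,S,W'}\le2s$.
\end{proposition}

\begin{proof}
Let $\Theta_1,\dots,\Theta_a$ be indeterminates. By Lemma~\ref{lem:gen} we can write $y^*=\gamma+E(\theta)$, where $E$ is a vector of polynomials in $K[[\sigma]][\Theta]$. We choose $E$ divisible by $\sigma$ or by $\Theta_1$, according to which of $\sigma,\theta_1$ generates $\fm$.

Evaluation at $\theta$ maps $K((\sigma))[\Theta]$ onto $F$. Its kernel is generated by $a$ polynomials $G_1,\dots,G_a$, obtained from the successive minimal polynomials of the $\theta_j$. Let $R$ be the localization at this kernel, and denote the residue map $R\to F$ by a bar.

Extend $\partial_i$ to $R$ by differentiating coefficients in $K$, keeping $\sigma$ and all the $\Theta_j$ constant. These derivations need not descend to $F$, so we always differentiate before taking residues. For $P\in R$ and $\alpha,\beta\in F^N$, put
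\[
P_\alpha=\sum_i\alpha_i\,\overline{\partial_iP},\qquad
P_{\alpha\beta}=\sum_{i,j}\alpha_i\beta_j\,\overline{\partial_i\partial_jP}.
\]
Differentiation preserves $K[[\sigma]][\Theta]$ and the chosen divisibility of $E$. Hence the trilinear form
\[
H(\alpha,\beta,w)=w\bigl((\gamma+E)_{\alpha\beta}\bigr)
\]
has coefficients in $\cO$ and reduces to $D^2\gamma$ modulo $\fm$.

Run the program in $R$ on the input $\xi=(x,\gamma+E)$. Its divisors have nonzero residues, so they are units. Its output vector $\Phi$ has residue zero. Therefore
\[
\Phi=\sum_{j=1}^aG_jQ_j\qquad\text{with }Q_j\in R^\ell .
\]
Define two subspaces, each of codimension at most $a$, by
\[
S_0=\{\alpha\in F^N:(G_j)_\alpha=0\text{ for all }j\},\qquad
\Lambda=\{\lambda\in(F^\ell)^*:\lambda\bar Q_j=0\text{ for all }j\}.
\]
Since $\bar G_j=0$, the product rule gives
\[
\Phi_\alpha=\sum_j(G_j)_\alpha\bar Q_j,\qquad
\Phi_{\alpha\beta}=\sum_j\bigl[(G_j)_{\alpha\beta}\bar Q_j+(G_j)_\alpha(Q_j)_\beta+(G_j)_\beta(Q_j)_\alpha\bigr].
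\]
Thus every $\lambda\in\Lambda$ satisfies
\begin{equation}\label{eq:vanish}
\lambda\Phi_\alpha=0\quad(\alpha\in F^N),\qquad
\lambda\Phi_{\alpha\beta}=0\quad(\alpha,\beta\in S_0).
\end{equation}

Let $(J_x\ J_y)$ be the Jacobian matrix of the outputs at $(x,y^*)$. The chain rule gives $\Phi_\alpha=J_x\alpha+J_y(\gamma+E)_\alpha$. If $\lambda\in\Lambda$ and $\lambda J_y=0$, the first identity in \eqref{eq:vanish} forces $\lambda J_x=0$. Independence of the differentials then forces $\lambda=0$. Consequently $W_0=\{\lambda J_y:\lambda\in\Lambda\}$ has dimension at least $\ell-a$.

We now count products. For a step $P=AB$, and respectively for a step $P=A/B$,
\begin{align*}
P_{\alpha\beta}&=\bar BA_{\alpha\beta}+\bar AB_{\alpha\beta}+(A_\alpha B_\beta+B_\alpha A_\beta),\\
\bar BP_{\alpha\beta}&=A_{\alpha\beta}-\bar PB_{\alpha\beta}-(P_\alpha B_\beta+B_\alpha P_\beta).
\end{align*}
Without the terms in parentheses, these are the rules that propagate a first derivative in the direction $\xi_{\alpha\beta}=(0,(\gamma+E)_{\alpha\beta})$. The other steps add no further terms. By induction along the program,
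\[
\Phi_{\alpha\beta}=J_y(\gamma+E)_{\alpha\beta}+\sum_{i=1}^s\psi_i(\alpha,\beta)\,c_i ,
\]
where $c_i\in F^\ell$ and each bilinear form $\psi_i$ has rank at most two. Apply $\lambda\in\Lambda$ and use the second identity in \eqref{eq:vanish}. It follows that $H|_{S_0,S_0,W_0}$ has rank at most $2s$ over $F$.

The intersections of $S_0$ and $W_0$ with the standard $\cO$-lattices are direct summands of those lattices. Choose bases for these intersections. They remain independent modulo $\fm$, and we let $S,W'$ be the spans of their reductions over $\bar K$. In these bases the restricted form has coefficients in $\cO$ and satisfies the equations for border rank at most $2s$. Its reduction satisfies the same equations, and that reduction is $D^2\gamma|_{S,S,W'}$.
\end{proof}

Apply the proposition to \eqref{eq:pert}, with $k_0=k(b)$, $\gamma=g(x)$, and $c=\ell=m$. Forming the $f_i$ and adding the perturbation take no nonscalar steps. We have $p^a\le\mu$, so \eqref{eq:mu} gives both required bounds on $a$.

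Put $U'=S\cap(U\oplus0)$ and $V'=S\cap(0\oplus V)$, with scalars extended to $\bar K$. These have codimension at most $a$ in $U$ and $V$. On $U'\times V'\times W'$ the form $D^2g$ equals $T$. Finally, the existence of bases for subspaces of these dimensions on which $T$ has border rank at most $2s$ is a system of polynomial equations and inequations over $k$. It has a solution over $\bar K$, so it has one over $k$. This proves Theorem~\ref{thm:main}. \qed

\section{Restricted matrix products and the verification exponent}

We need to know that matrix multiplication stays hard on the subspaces just obtained. We use Sch\"onhage's theorem on partial matrix multiplication \cite{Schonhage}, \cite[Chapter~15]{BCS}, in the following special case. Over an algebraically closed field of characteristic $p$, set some variables $C_{li}$ to zero in a rectangular matrix multiplication form $\sum_{i,j,l}A_{ij}B_{jl}C_{li}$. If $f$ monomials remain, then the border rank is at least $f^{\omega_p/3}$.

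\begin{lemma}\label{lem:borel}
Let $T$ multiply an $n_1\times n$ matrix by an $n\times n_1$ matrix over an algebraically closed field of characteristic $p$. Suppose $\brank T|_{U',V',W'}\le r$.
\begin{enumerate}
\item[(i)] If $n_1=n$ and all three codimensions are at most $n^2/16$, then $\brank M_n\le8r$.
\item[(ii)] If $U',V'$ have codimension at most $h$ and $\dim W'\ge d\ge16hn_1/n$, then $r\ge(dn/4)^{\omega_p/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T$ as $\operatorname{tr}(ABC)$. It is invariant under $(A,B,C)\mapsto(PAQ^{-1},QBR^{-1},RCP^{-1})$. The triples of subspaces of the given dimensions on which its border rank is at most $r$ form a nonempty closed invariant subset of a product of Grassmannians. By Borel's fixed point theorem, we may assume that our triple is fixed by all invertible upper triangular $P,Q,R$.

Invariance under diagonal matrices makes each subspace a span of matrix units. Invariance under upper triangular matrices shows that with any position it contains all positions above it and to its right. The missing positions in each matrix thus form a Young diagram in the lower left corner.

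In (i), each diagram is covered by $\lfloor n/4\rfloor$ rows and $\lfloor n/4\rfloor$ columns, since otherwise it would contain a square of area greater than $n^2/16$. Delete the corresponding indices. Each of the three index sets occurs in two matrices, so it retains at least $\lceil n/2\rceil$ elements. Hence $\brank M_{\lceil n/2\rceil}\le r$. Eight block products give the claim.

In (ii), delete the rows of $A$ and the columns of $B$ with more than $n/4$ missing positions. There are at most $4h/n$ of each kind, so $C$ loses at most $8hn_1/n\le d/2$ positions. Also delete the first and last $\lfloor n/4\rfloor$ inner indices. What remains of $A$ and $B$ has no missing positions. The resulting partial matrix product has at least $(d/2)(n/2)$ monomials, and Sch\"onhage's theorem applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mm}]
If $s\le n^2\log_2p/16$, Theorem~\ref{thm:main} and Lemma~\ref{lem:borel}(i) give $\brank M_n\le16s$. This proves (i).

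For (ii) we may assume $\delta n\ge16$. Put $n_1=\lfloor\delta n/16\rfloor$. Padding with zeros turns the tree into a verifier for the product of an $n_1\times n$ matrix and an $n\times n_1$ matrix, without increasing its cost or degree. This map has $n_1^2$ outputs. Theorem~\ref{thm:main} therefore gives codimensions at most $(1-\delta)n_1^2$. Apply Lemma~\ref{lem:borel}(ii) with $h=n_1^2$ and $d=\delta n_1^2$. We obtain
\[
2s\ge(\delta n_1^2n/4)^{\omega_p/3}=\Omega((\delta n)^{\omega_p}).
\]
For fixed $p$, take $\delta=1-\log_p(p-1)$. In the other direction, computing $AB$ and comparing it with $C$ costs $O(n^{\omega_p+\varepsilon})$ for every $\varepsilon>0$, and has $C$-degree one.
\end{proof}

\section{Verification over finite fields}\label{sec:finite}

We now prove Theorem~\ref{thm:finite}. We may assume $sD\le m(q-1)/2$, since otherwise $h>L$ and $W'=0$ works. As before, $x=(u,v)$ has $N$ coordinates and $g(x)=T(u,v)$.

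\subsection{A path followed by many correct inputs}

Start at the root with all graph points over $\F_q$. At each test take the nonzero branch if at least one remaining point takes it, and take the zero branch otherwise. This leads to an accepting leaf. Let $\phi$ be the product of the polynomials tested nonzero on the path, and let $z=(z_1,\dots,z_r)$ list those tested zero. By construction, the graph points following the path are exactly those with $x$ in the nonempty set
\[
\mathcal X=\{x\in\F_q^N:\phi(x,g(x))\ne0\}.
\]
A polynomial of degree at most $d$ that is not the zero function on $\F_q^N$ is nonzero at $q^{N-\lceil d/(q-1)\rceil}$ or more points. This follows from the minimum distance of generalized Reed--Muller codes \cite{KLP}. Since $\phi(x,g(x))$ has degree at most $2sD$,
\begin{equation}\label{eq:X}
|\mathcal X|\ge q^{N-2sD/(q-1)-1}.
\end{equation}

\subsection{Limits of ratios of test values}

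Fix $x\in\mathcal X$. For $\nu\in\F_q^m$, expand $z(x,g(x)+\zeta\nu)$ in powers of an indeterminate $\zeta$. If it is not identically zero, its lowest nonzero coefficient defines a point of $\mathbb P^{r-1}(\F_q)$. Let $\mathcal R_x$ be the set of points obtained in this way.

\begin{lemma}\label{lem:chev}
For every $x\in\mathcal X$ we have $|\mathcal R_x|\ge q^L$. In particular, $L<r$.
\end{lemma}

\begin{proof}
Take any linear forms $\lambda_1,\dots,\lambda_L$ on $\F_q^r$. As a polynomial in $\nu$, each $\lambda_i(z(x,g(x)+\nu))$ has no constant term. Let $P_{ij}$ be its homogeneous part of degree $j$, for $1\le j\le D$, and put
\[
P(\nu)=\phi(x,g(x)+\nu)\prod_{i,j}\bigl(1-P_{ij}(\nu)^{q-1}\bigr).
\]
Its degree is at most $sD+(q-1)LD(D+1)/2<m(q-1)$. Every monomial of such degree sums to zero over $\F_q^m$. Since $P(0)\ne0$, there is a vector $\nu\ne0$ with $P(\nu)\ne0$.

The incorrect input $(x,g(x)+\nu)$ has $\phi\ne0$. It cannot follow our accepting path, so $z$ is nonzero there. Thus $\nu$ defines a point of $\mathcal R_x$. All the $P_{ij}(\nu)$ vanish, so every $\lambda_i$ vanishes at this point.

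We have shown that any $L$ linear forms have a common zero in $\mathcal R_x$. Independent uniform forms all vanish at a given point with probability $q^{-L}$. The union bound finishes the proof.
\end{proof}

Now choose independent uniform linear forms $\lambda_0,\dots,\lambda_L$ on $\F_q^r$, and set $f_i=\lambda_i(z)$. Call $(x,t)\in\mathcal X\times\F_q^L$ \emph{attained} if some $\rho\in\mathcal R_x$ has $\lambda_0(\rho)\ne0$ and $\lambda_i(\rho)=t_i\lambda_0(\rho)$ for $1\le i\le L$.

For one $\rho$, this event has probability $(1-1/q)q^{-L}$. For distinct projective points the events are pairwise independent. Using exactly $q^L$ points of $\mathcal R_x$ and two terms of inclusion--exclusion, we see that $(x,t)$ is attained with probability at least
\[
(1-1/q)-\tfrac12(1-1/q)^2\ge\tfrac38 .
\]
Fix forms for which at least $\frac38|\mathcal X|q^L$ pairs are attained. Then $f_0$ is not the zero polynomial.

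Work over $k_0=\bar\F_q$. In coordinates $(x,y,t)$, let $Y$ be the closure of the set defined by $f_0\ne0$ and
\begin{equation}\label{eq:ratio}
f_i(x,y)-t_if_0(x,y)=0\qquad(1\le i\le L).
\end{equation}
It is the closure of the graph of a rational map. So it is irreducible of dimension $N+m$, and is a component of the zero set of \eqref{eq:ratio}. If $(x,t)$ is attained, then along the corresponding line $y=g(x)+\zeta\nu$ the ratios $f_i/f_0$ are regular at $\zeta=0$ with values $t_i$. Hence $(x,g(x),t)\in Y$.

In the coordinates $x$, $e=y-g(x)$, $t$, the equations \eqref{eq:ratio} have degree at most $2D+1$. The variety $Y\cap\{e=0\}$ therefore has degree at most $(2D+1)^L$. An affine variety of degree $\Delta$ and dimension $d$ contains at most $\Delta q^d$ points over $\F_q$. To see this, slice each component by the $q$ values of a nonconstant coordinate and use induction.

Let $X$ be a component of $Y\cap\{e=0\}$ of largest dimension, and write that dimension as $N+L-\kappa$. Comparing the last bound with the number of attained pairs and with \eqref{eq:X} gives
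\begin{equation}\label{eq:kappa}
0\le\kappa\le L\log_q(2D+1)+\frac{2sD}{q-1}+3 .
\end{equation}

\subsection{From many limits to a rank bound}

The function field of $X$ is generated by the coordinates $x,t$. Since $k_0$ is perfect, these contain a separating transcendence basis $x'$. Call the other $\kappa$ of them $x''$. Let $K$ be a separable closure of $k_0(x')$ containing $k_0(X)$. On $X$, the $c=\kappa+m$ coordinates $(x'',y)$ form a vector $\gamma=(\gamma'',g)\in K^c$. We will find a solution of \eqref{eq:ratio} near $\gamma$ to which Proposition~\ref{prop:key} applies.

Let $Y_K\subset\mathbb A_K^c$ be the generic fiber of the projection from $Y$ to the coordinates $x'$, with scalars extended to $K$. It contains $\gamma$ and has pure dimension $c-L\ge1$. Let $Z\subset Y$ be the proper closed set where $f_0=0$ or the program on our path is undefined. Its fiber $Z_K$ has dimension less than $c-L$.

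By Noether normalization there is an affine linear map $\pi$ over $K$ that restricts to a finite map $Y_K\to\mathbb A_K^{c-L}$, with $\pi(\gamma)=0$. Choose a nonzero $\nu\in K^{c-L}$ such that the line $\{\tau\nu\}$ is not contained in $\pi(Z_K)$. Apply the going-down theorem to a component of $Y_K$ through $\gamma$. It gives an irreducible curve through $\gamma$ that maps onto this line.

The generic point of the curve lies outside $Z_K$. It is thus an isolated zero, over $K(\tau)$, of the square system consisting of \eqref{eq:ratio} and the linear equations $\pi=\tau\nu$. At most $\kappa$ of the $t_i$ are among the unknowns $(x'',y)$. The corresponding equations have degree at most $D+1$, and the rest of \eqref{eq:ratio} have degree at most $D$. By B\'ezout's inequality, the function field of the curve has degree at most $2^\kappa D^L$ over $K(\tau)$. Complete it at a place centered at $\gamma$. We obtain a field $F$ and a solution $y^*\equiv\gamma\pmod\fm$ outside $Z_K$, with
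\[
[F:K((\tau))]\le2^\kappa D^L .
\]

At this solution the Jacobian of \eqref{eq:ratio} with respect to $t$ is $-f_0I$, so the $L$ differentials are independent. The path has at most $s-r$ nonscalar steps, and forming \eqref{eq:ratio} adds $L<r$. Proposition~\ref{prop:key} therefore applies, with base variables $x'$ and with $a\le L\log_pD+\kappa$. It gives a subspace $S$ of codimension at most $a$ and a subspace $W_1$ of dimension at least $L-a$ with $\brank D^2\gamma|_{S,S,W_1}\le2s$.

It remains to recover $T$. Regard $u,v,t$ as functions of $x'$ on $X$, and use subscripts for directional derivatives. Let $\Gamma$ be the matrix of partial derivatives of $g$ with respect to $x''$, evaluated on $X$. For a covector $(w'',w)$, the chain rule gives
\[
D^2\gamma\bigl(\alpha,\beta,(w'',w)\bigr)=w\bigl(T(u_\alpha,v_\beta)+T(u_\beta,v_\alpha)\bigr)+(w''+w\Gamma)\gamma''_{\alpha\beta}.
\]
Impose the $\kappa$ linear conditions $w''=-w\Gamma$ on $W_1$. The remaining covectors project injectively onto a space $W'$ of covectors $w$, of dimension at least $L-a-\kappa$.

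The map $\alpha\mapsto(u_\alpha,v_\alpha,t_\alpha)$ embeds $S$ in $U\oplus V\oplus\bar K^L$ with codimension at most $a+\kappa$. Let $U',V'$ be the intersections of its image with the first and second summands. Taking $\alpha$ from the first intersection and $\beta$ from the second shows that $\brank T|_{U',V',W'}\le2s$. By \eqref{eq:kappa} we have $a+\kappa\le h$. As before, subspaces with these properties then exist over $k_0$. This proves Theorem~\ref{thm:finite}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
An accepting path must read all of $C$, so its cost $s$ is at least $n^2/2$. If $\delta^3n^2/D^2$ is bounded by an absolute constant, the first term of the minimum is $O(n)$ and there is nothing more to prove. Otherwise put
\[
n_1=\lfloor\delta n/32\rfloor,\qquad L=\Bigl\lceil\frac{n_1^2}{D(D+1)}\Bigr\rceil-1=\Theta(\delta^2n^2/D^2).
\]
By choosing that constant large enough, we may assume $\delta L\ge36$.

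If $s>\delta L(q-1)/(24D)$, the second term of the minimum gives the claim. If not, pad with zeros and apply Theorem~\ref{thm:finite} to the product of an $n_1\times n$ matrix and an $n\times n_1$ matrix. The first term of $h$ is at most $(1-\delta)L$, and each of the other three is at most $\delta L/6$. So $h\le(1-\delta/2)L$. Lemma~\ref{lem:borel}(ii), with $d=\delta L/2$, yields
\[
2s\ge(\delta Ln/8)^{\omega_p/3}=\Omega\bigl((\delta n)^{\omega_p}D^{-2\omega_p/3}\bigr).
\]
For the two special cases take $\delta=1-\log_p(p-1)$ and $\delta=1/2$, respectively. The hypotheses then hold for large $n$, and $n^2q\ge n^{\omega_p}$.
\end{proof}

\section{Prior work and scope}

The closest result is Chen's bound of $30s$ on the border rank of a map verified by a real tree \cite{Chen}. From that paper we take the plan of selecting an accepting path, perturbing its equalities, and counting products in a mixed derivative. For positive characteristic it gives a transfer statement. After $n$ and $s$ are fixed, the complex lower bound holds over algebraically closed fields whose characteristic exceeds an unspecified threshold. Theorem~\ref{thm:main} applies to every prime, and Corollary~\ref{cor:mm} gives explicit thresholds. Trees correct only over a finite field are not covered by that transfer statement.

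B\"urgisser \cite{Burgisser} had earlier used perturbation to bound the approximative complexity of a polynomial in terms of the decision complexity of its graph, in characteristic zero. The perturbation \eqref{eq:pert} is in the style of Canny's generalized characteristic polynomial \cite{Canny}. Counting two products per nonscalar step goes back to Strassen \cite{Strassen}. Landsberg and Micha{\l}ek \cite{LM} used Borel-fixed subspaces in border rank lower bounds for matrix multiplication. The summation in Lemma~\ref{lem:chev} is the argument of Chevalley and Warning \cite{Chevalley}. The new steps here are the bound on the loss caused by the characteristic, in Proposition~\ref{prop:key}, and the passage from correctness over $\F_q$ to the variety $X$. K\"unnemann \cite{Kunnemann} and Bennett, Gajulapalli, Golovnev, and Warton \cite{Bennett} give deterministic verifiers for sparse errors, working over finite fields of polynomial size. The latter paper also proves an $\Omega(n^\omega)$ bound for algorithms that evaluate fixed projections $L_i(AB-C)R_i$ independently. Corollary~\ref{cor:finite} allows nonlinear tests, adaptive branching, and arbitrary sharing of work.

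We have not determined the exponent of unrestricted trees in fixed characteristic. For such trees the bound of Corollary~\ref{cor:mm}(i) is only quadratic in $n$. The degree restriction in part (ii) stops exactly where extraction of $p$th roots enters. A circuit for the $p$th powers of the entries of $AB$ gives a verifier of $C$-degree $p$ at an additional cost of $O(n^2\log p)$. Allowing degree $p$ would therefore require proving that these powers have exponent at least $\omega_p$. See \cite{Andrews} for the general problem of taking $p$th roots of circuits. Over finite fields, our argument also leaves open tests of large degree and fields of constant size.

\begin{thebibliography}{99}\small
\bibitem{Andrews} R.~Andrews, Algebraic hardness versus randomness in low characteristic, \emph{Proc. CCC}, 2020.
\bibitem{Bennett} H.~Bennett, K.~Gajulapalli, A.~Golovnev, and E.~Warton, Matrix multiplication verification using coding theory, \emph{Proc. APPROX/RANDOM}, 2024; arXiv:2309.16176.
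\bibitem{Burgisser} P.~B\"urgisser, The complexity of factors of multivariate polynomials, \emph{Found. Comput. Math.} 4 (2004), 369--396.
\bibitem{BCS} P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi, \emph{Algebraic Complexity Theory}, Springer, 1997.
\bibitem{Canny} J.~Canny, Generalised characteristic polynomials, \emph{J. Symbolic Comput.} 9 (1990), 241--250.
\bibitem{Chen} X.~Chen, Deterministic verification and computation of real matrix products have the same arithmetic exponent, arXiv:2611.34814, 2026.
\bibitem{Chevalley} C.~Chevalley, D\'emonstration d'une hypoth\`ese de M.~Artin, \emph{Abh. Math. Sem. Univ. Hamburg} 11 (1935), 73--75; E.~Warning, Bemerkung zur vorstehenden Arbeit von Herrn Chevalley, ibid., 76--83.
\bibitem{CW} D.~Coppersmith and S.~Winograd, Matrix multiplication via arithmetic progressions, \emph{J. Symbolic Comput.} 9 (1990), 251--280.
\bibitem{Freivalds} R.~Freivalds, Fast probabilistic algorithms, \emph{Proc. MFCS}, 1979, 57--69.
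\bibitem{Fulton} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{Heintz} J.~Heintz, Definability and fast quantifier elimination in algebraically closed fields, \emph{Theoret. Comput. Sci.} 24 (1983), 239--277.
\bibitem{KLP} T.~Kasami, S.~Lin, and W.~W. Peterson, New generalizations of the Reed--Muller codes, I: Primitive codes, \emph{IEEE Trans. Inform. Theory} 14 (1968), 189--199.
\bibitem{Kunnemann} M.~K\"unnemann, On nondeterministic derandomization of Freivalds' algorithm: consequences, avenues and algorithmic progress, \emph{Proc. ESA}, 2018; arXiv:1806.09189.
\bibitem{LM} J.~M. Landsberg and M.~Micha{\l}ek, On the geometry of border rank decompositions for matrix multiplication and other tensors with symmetry, \emph{SIAM J. Appl. Algebra Geom.} 1 (2017), 2--19.
\bibitem{Schonhage} A.~Sch\"onhage, Partial and total matrix multiplication, \emph{SIAM J. Comput.} 10 (1981), 434--455.
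\bibitem{Serre} J.-P. Serre, \emph{Local Fields}, Springer, 1979.
\bibitem{Strassen} V.~Strassen, Vermeidung von Divisionen, \emph{J. Reine Angew. Math.} 264 (1973), 184--202.
\end{thebibliography}

\end{document}
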